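\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title{Anomalous Scaling for the Interacting Fibonacci Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the low-energy scaling of the XXZ chain with strongly modulated Fibonacci couplings for every anisotropy $-1 < \Delta \le 1$. For $\Delta < 1$ the low-lying spectrum is asymptotic to that of free Fibonacci fermions with a renormalized modulation. In particular, the gap of the periodic approximant of even length $L$ is of order $L^{-z}$, where $z > 1$ is given by a six-cycle of the trace map. For the Heisenberg chain, $\Delta = 1$, the gap is $\exp(-\frac{\log 2}{9 \log^2 \phi} \log^2 L + O(\log L))$, where $\phi$ is the golden ratio. This proves predictions of Hida and Vieira in the regime considered.
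\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The Fibonacci chain is the standard one-dimensional quasicrystal. Its characteristic feature is anomalous scaling: time is related to length by a power that varies with the parameters. For a single particle this is by now well understood. Our subject is what becomes of this scaling when the particles interact.

Let $\theta$ be the substitution
$$
\theta(a) = ababa, \qquad \theta(b) = aba.
$$
It is conjugate to the third power of $a \mapsto ab$, $b \mapsto a$. The cyclic words $\theta^n(ab)$ are therefore the periodic approximants of the Fibonacci sequence of even length $L_n = 2, 8, 34, \ldots$, and $L_n \asymp \phi^{3n}$ with $\phi = \frac{1 + \sqrt5}{2}$. Let $\Gamma_n$ be the ring whose bonds are labeled by $\theta^n(ab)$, and place a spin $\frac12$ at each site. With the Pauli matrices $\sigma^1, \sigma^2, \sigma^3$, put
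$$
h(\Delta) = \tfrac14 \left( \sigma^1 \otimes \sigma^1 + \sigma^2 \otimes \sigma^2 + \Delta \, \sigma^3 \otimes \sigma^3 \right),
$$
and write $h_e(\Delta)$ for this operator acting at the two ends of a bond $e$. The Fibonacci XXZ chain with modulation $\rho > 0$ is
\begin{equation}\label{e.ham}
H_n = H_n(\rho,\Delta) = \sum_{b\text{-bonds } e} h_e(\Delta) + \rho \sum_{a\text{-bonds } e} h_e(\Delta).
\end{equation}
The Jordan-Wigner transformation \cite{LSM} turns it into a system of spinless fermions with Fibonacci hopping and a nearest-neighbor interaction proportional to $\Delta$. For $\Delta = 0$ one obtains the second quantization of the off-diagonal Fibonacci Hamiltonian, while $\Delta = 1$ is the Heisenberg antiferromagnet.

Let $E_0(A) \le E_1(A) \le \cdots$ denote the eigenvalues of a Hermitian matrix $A$, repeated according to multiplicity. We study the excitation energies
$$
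\gamma_{n,j}(\rho,\Delta) = E_j(H_n) - E_0(H_n)
$$
and the entropy $\mathcal S_n(T)$ of the Gibbs state of $H_n$ at temperature $T$. If $\gamma_{n,1} \asymp L_n^{-z}$, then $z$ is called the \emph{dynamical exponent}. The time scale attached to the length $L$ is then $L^z$, so $1/z$ plays the role of a transport exponent at the Fermi energy, and $z = 1$ is the ballistic value.

Without interaction, such exponents are computed from the trace map $(x,y,w) \mapsto (2xy - w, x, y)$. For $\Delta = 0$ the dynamical exponent is
\begin{equation}\label{e.z0}
z_0(\rho) = \frac{\log \Lambda(\rho)}{3 \log \phi}, \qquad \Lambda(\rho) = \frac{q^2 + \sqrt{q^4 + 4}}{2}, \qquad q = \rho + \frac1\rho;
\end{equation}
see \cite{He, KST, LN}. Here $\Lambda(\rho)^2$ is the unstable multiplier of the six-cycle of the trace map through $(0,0,q/2)$. Damanik and Gorodetski \cite{DG} used the same six-cycle to prove almost ballistic transport for the weakly coupled Fibonacci Hamiltonian. Anomalous transport at large coupling was established in \cite{DT}, the upper transport exponent was identified at all couplings in \cite{DGY}, and anomalous Lieb-Robinson bounds for the Fibonacci XY chain were derived in \cite{DLLY}. All of these results rest on a reduction to one particle.

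No such reduction is available for $\Delta \ne 0$. On the basis of bosonization, Vidal, Mouhanna, and Giamarchi \cite{VMG} argued that a weak Fibonacci modulation is a relevant perturbation when the interaction is repulsive. Hida \cite{H1, H2} and Vieira \cite{V} treated strong modulation with the decimation scheme of Ma, Dasgupta, and Hu \cite{MDH}, keeping the lowest order of perturbation theory at each step. They predicted that the free fermion power law survives for $\Delta < 1$, with a modified exponent, and that the Heisenberg chain belongs to a new universality class with $\log \gamma_{n,1} \sim - n^2 \log 2$. See \cite{AGV} for later developments. Rigorous results for interacting quasi-periodic chains include the work of Mastropietro on weakly interacting Aubry-Andr\'e fermions \cite{M1, M2} and obstructions of Lieb-Schultz-Mattis type to a unique gapped ground state \cite{LSMa}. To our knowledge, the scaling of the gap of \eqref{e.ham} has not been established for any $\rho \ne 1$ and $0 < |\Delta| < 1$, nor for $\Delta = 1$.

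We prove both predictions for small $\rho$. The interaction is not assumed to be small. Fix $\Delta_- \in (-1,-\frac12]$. Throughout the paper, $c$, $C$, and $r_0$ denote positive constants that depend only on $\Delta_-$, and $r_0$ is sufficiently small. Constants implied by $\asymp$ may depend on $\rho$ and $\Delta$, but not on $n$ or $T$.

\begin{theorem}\label{t.xxz}
Let $0 < \rho \le r_0$ and $\Delta_- \le \Delta < 1$. There are $v > 0$ and $\rho_*$ with
\begin{equation}\label{e.rhostar}
c \rho (1 - \Delta) \le \rho_* \le C \rho (1 - \Delta)^{1/3}
\end{equation}
such that the following statements hold with $z = z_0(\rho_*)$.

{\rm (a)} We have $\gamma_{n,1}(\rho,\Delta) \asymp L_n^{-z}$.

{\rm (b)} The low-lying spectrum is asymptotically that of the free chain with modulation $\rho_*$: for every $j \ge 1$ and $R > 0$,
$$
\lim_{n \to \infty} \Big( \min \big\{ R, L_n^z \gamma_{n,j}(\rho,\Delta) \big\} - \min \big\{ R, v L_n^z \gamma_{n,j}(\rho_*,0) \big\} \Big) = 0.
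$$

{\rm (c)} For small $T$ and $n \ge n(T)$, we have $\mathcal S_n(T)/L_n \asymp T^{1/z}$.
\end{theorem}

\begin{theorem}\label{t.heis}
Let $0 < \rho \le r_0$ and $\Delta = 1$. There are $A_* = 1 + O(\rho^{1/2})$ and $\rho_* = \rho(1 + O(\rho^{1/2}))$ such that
$$
\gamma_{n,1}(\rho,1) = (A_* + o(1)) \, \rho_*^{2n} \, 2^{-n^2} \quad \text{as } n \to \infty.
$$
For small $T$ and $n \ge n(T)$, we have
$$
\frac{\mathcal S_n(T)}{L_n} \asymp \exp \left( - \frac{3 \log \phi}{\sqrt{\log 2}} \sqrt{\log \frac1T} \right).
$$
\end{theorem}

Thus anomalous power-law scaling is stable under the interaction up to the isotropic point, and it breaks down exactly there.

\begin{coro}\label{c.z}
For $0 < \rho \le r_0$ and $\Delta_- \le \Delta \le 1$, the limit
$$
z(\rho,\Delta) = - \lim_{n \to \infty} \frac{\log \gamma_{n,1}(\rho,\Delta)}{\log L_n}
$$
exists in $(1,\infty]$. It is infinite for $\Delta = 1$, and for $\Delta < 1$ it obeys
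$$
c \log \frac{1}{\rho(1 - \Delta)} \le z(\rho,\Delta) \le C \log \frac{1}{\rho(1 - \Delta)}.
$$
\end{coro}

\begin{proof}
By \eqref{e.z0}, $\Lambda(\rho_*) = \rho_*^{-2}(1 + O(\rho_*^2))$. The case $\Delta < 1$ therefore follows from Theorem~\ref{t.xxz}(a) and \eqref{e.rhostar}. The case $\Delta = 1$ follows from Theorem~\ref{t.heis}.
\end{proof}

These results concern the spectrum and the thermodynamics. We do not estimate real-time spreading of excitations. Hida expects the Heisenberg scaling for every $\rho \ne 1$, and we prove it only for small $\rho$.

\section{The Renormalization Map and the Key Lemma}\label{s.rg}

The idea of \cite{H1, H2, V} is to freeze the two spins of each $b$-bond into a singlet. To lowest order, the remaining spins form a Fibonacci chain on $\Gamma_{n-1}$ with couplings of order $\rho^2$ and $\rho^3$. Two difficulties stand between this picture and a proof. The terms neglected in one step are much larger than the energies of later steps, so each step has to be exact and uniform in the volume. Moreover, for $\Delta < 1$ the modulation is a neutral direction of the iteration, and arbitrarily small corrections could make it drift. We deal with the first difficulty here and with the second in Section~\ref{s.flow}.

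To make the step exact, we allow interactions that are non-local in imaginary time. The singlets are removed by a space-time polymer expansion of the kind used for gapped spin systems; compare \cite{KT}. A second expansion, whose two-body factors are the commutation signs of Pauli matrices, makes the dominant terms local in time again. The division into finitely many couplings and a contracting remainder follows the general strategy of \cite{BY}.

\subsection{Slow Sites and Dimers}

For $n \ge 1$, the ring $\Gamma_n$ consists of \emph{$a$-blocks} $\theta(a)$ and \emph{$b$-blocks} $\theta(b)$. The endpoints of the blocks are called \emph{slow sites}. We identify slow sites and blocks with the sites and bonds of $\Gamma_{n-1}$. The other sites are paired by the $b$-bonds into \emph{dimers}. Shrinking each $b$-bond to a point gives a ring $\hat \Gamma_n$, whose sites we call \emph{nodes}. In $\hat \Gamma_n$, a $b$-block has two bonds and one dimer, and an $a$-block has three bonds and two dimers.

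The dimer Hamiltonian $J h(\Delta)$ is diagonal in the basis formed by the singlet $|0\rangle$ and the vectors $|\alpha\rangle = (\sigma^\alpha \otimes 1)|0\rangle = -(1 \otimes \sigma^\alpha)|0\rangle$. Its eigenvalues are $e_0 + g_\alpha$, where $e_0 = -J(2 + \Delta)/4$ and
\begin{equation}\label{e.g}
g_0 = 0, \qquad g_1 = g_2 = \tfrac12 J (1 + \Delta), \qquad g_3 = J.
\end{equation}
Any product of Pauli matrices permutes these four vectors up to phases.

\subsection{Diagrams and Actions}

Let $\Gamma$ be $\Gamma_n$ or $\hat \Gamma_n$. Time runs over the circle $\T_\beta = \R / \beta \Z$ with $1 \le \beta < \infty$, or over the line $\T_\infty = \R$. A \emph{skeleton} is a nonempty connected subset of $\Gamma \times \T_\beta$ that is a finite union of \emph{edges} (a closed bond times a point) and \emph{vertical arcs} (a site times a compact arc, possibly a point or the whole circle). A \emph{diagram} $X$ is a skeleton together with finitely many \emph{insertions}, that is, Pauli matrices acting on given spins at given times, located on the skeleton. Each spin carries at most one insertion at any time. Diagrams form a countable union of finite-dimensional Borel sets, and they may carry additional labels. The \emph{size} of $X$ is
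$$
s(X) = 1 + (\text{number of edges}) + (\text{total vertical length}).
$$
It is subadditive under connected unions. A \emph{cell} is a vertical arc of length one. The vertical part of $X$ can be covered by at most $s(X)$ cells.

A diagram is \emph{long} if its projection to the time axis is the whole circle, in which case $s(X) \ge \beta$. Otherwise it is \emph{short}, and it has an initial time and a duration. It is \emph{instantaneous} if all its insertions, if any, occur at the same time.

An \emph{action} is a locally finite complex measure $\mu$ on diagrams that is invariant under time translations. We use the norms
$$
\|\mu\|_\kappa = \sup_{\text{cells } U} \int_{X \cap U \ne \emptyset} e^{\kappa s(X)} \, d|\mu|(X).
$$
If $\beta$ and $\|\mu\|_\kappa$ are finite, then $\mu$ is a finite measure, and we set
\begin{equation}\label{e.Z}
Z(\mu) = \sum_{N \ge 0} \frac{1}{N!} \int \Tr \mathcal T(X_1 \cdots X_N) \, d\mu^{\otimes N}.
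\end{equation}
Here $\mathcal T$ is the time-ordered product of all insertions. It is well defined almost everywhere, since by translation invariance different diagrams almost never have insertions at the same time.

Note that $Z(\mu)$ depends only on the insertions, not on the skeletons. A translation invariant set of instantaneous diagrams \emph{represents} the Hamiltonian $H$ if the integral of the product of the insertions, per unit time, equals $-H$. By the Dyson expansion, such a set enters \eqref{e.Z} only through the propagator $e^{-tH}$ between the other insertions. In particular, a term $\frac14 K \sigma^\alpha \otimes \sigma^\alpha$ is represented by \emph{bond diagrams}, each a single edge with $\sigma^\alpha$ at both ends, taken at rate $-K/4$.

\subsection{States}

Let $G$ be the group of global spin rotations generated by the quarter turn about the third axis and the half turn about the first. It permutes the Pauli matrices up to sign, and so it acts on actions, the signs being absorbed in the measure. A family $\nu = (\nu^{n,\beta})_{n \ge 0, \, 1 \le \beta \le \infty}$ of actions on $\Gamma_n \times \T_\beta$ is \emph{coherent} if it has the following properties.
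\begin{itemize}
\item[(C1)] On short diagrams, $\nu^{n,\beta}$ is the image of the restriction of $\nu^{n,\infty}$ to diagrams with duration less than $\beta$ and initial time in $[0,\beta)$.
\item[(C2)] If $W$ is a path in $\Gamma_n$ that omits at least two bonds, then the restriction of $\nu^{n,\infty}$ to diagrams lying over $W$ depends only on the word read along $W$.
\item[(C3)] Each $\nu^{n,\infty}$ is $G$-invariant.
\end{itemize}
We give coherent families the norm $\|\nu\| = \sup_{n,\beta} \|\nu^{n,\beta}\|_3$.

A \emph{state} is a tuple $\xi = (J,\rho,\Delta,\delta,\nu)$ with $\nu$ coherent. We use $x = \log \rho$ as a coordinate. The action of $\xi$ is the sum of the bond diagrams of
\begin{equation}\label{e.stateham}
J \sum_{b\text{-bonds}} h_e(\Delta) + J \rho \sum_{a\text{-bonds}} h_e(\delta)
\end{equation}
and the remainder
\begin{equation}\label{e.degree}
\rho^{d(X)} \, d\nu^{n,\beta}(X), \qquad d(X) = \tfrac12 + (\text{number of edges over $a$-bonds}).
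\end{equation}
Its partition function \eqref{e.Z} is denoted by $Z_n(\xi,\beta)$. For $\xi = (1,\rho,\Delta,\Delta,0)$ we have $Z_n(\xi,\beta) = \Tr e^{-\beta H_n}$.

A state is \emph{real} if $J,x,\Delta,\delta$ are real and each $\nu^{n,\infty}$ is invariant under the antilinear automorphism $\sigma^\alpha \mapsto -\sigma^\alpha$. It is \emph{isotropic} if $\Delta = \delta = 1$ and each $\nu^{n,\infty}$ is invariant under all rotations of the cube. For small $\eta_0, r_1 > 0$, let $\mathcal D$ be the complex domain
$$
|J - 1| < \eta_0, \quad |\rho| < r_1, \quad |\operatorname{Im} x| < 1, \quad \dist(\Delta,[\Delta_-,1]) < \eta_0, \quad |\delta| < 2, \quad \|\nu\| < 1.
$$
We fix $\eta_0$ and $\kappa_0 \in (0,\frac14]$ so that $\operatorname{Re} g_\alpha \ge 4 \kappa_0$ on $\mathcal D$ for $\alpha = 1,2,3$.

\subsection{Cluster Expansions}

We need two standard estimates. The first is the tree-graph inequality \cite[Proposition~6.1]{PU}. If $|1 + \zeta_{ij}| \le 1$ for $1 \le i < j \le N$, then the sum $\varphi$ of $\prod_{ij \in \mathcal G} \zeta_{ij}$ over connected graphs $\mathcal G$ on $\{1,\ldots,N\}$ satisfies
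\begin{equation}\label{e.penrose}
|\varphi| \le \sum_{\text{trees } \mathcal G} \, \prod_{ij \in \mathcal G} |\zeta_{ij}|.
\end{equation}
For the second, let $\lambda$ be a positive measure, and let $u, A \ge 0$ satisfy $\int u(X,Y) e^{A(Y)} \, d\lambda(Y) \le A(X)$ for all $X$. Then
\begin{equation}\label{e.trees}
\sum_{N \ge 0} \frac{1}{N!} \int \sum_{\text{trees } \mathcal G \text{ on } \{0,\ldots,N\}} \, \prod_{ij \in \mathcal G} u(X_i,X_j) \, d\lambda(X_1) \cdots d\lambda(X_N) \le e^{A(X_0)}.
\end{equation}
Indeed, the sums $F_k$ over trees of height at most $k$ obey $F_0 = 1$ and $F_{k+1}(X) = \exp \int u(X,Y) F_k(Y) \, d\lambda(Y)$, so $F_k \le e^A$ by induction.

\begin{lemma}\label{l.cluster}
Let $\zeta(X,Y) \in \{0,-1,-2\}$ be symmetric and translation invariant, and zero when $X$ and $Y$ are disjoint. Let $\|\lambda\|_{2\kappa} \le \kappa/2$, and let $\lambda^c$ be the image of $\sum_{N \ge 1} \frac{1}{N!} \varphi \, \lambda^{\otimes N}$ under taking unions, where $\zeta_{ij} = \zeta(X_i,X_j)$. Then $\|\lambda^c\|_\kappa \le \|\lambda\|_{2\kappa}$, and for $\beta < \infty$,
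$$
\sum_{N \ge 0} \frac{1}{N!} \int \prod_{i<j} (1 + \zeta_{ij}) \Tr \mathcal T(X_1 \cdots X_N) \, d\lambda^{\otimes N} = Z(\lambda^c).
$$
\end{lemma}

\begin{proof}
Covering $X$ by $s(X)$ cells shows that \eqref{e.trees} applies to the measure $e^{\kappa s}|\lambda|$ with $u = |\zeta|$ and $A = \kappa s$. If a union of $N$ diagrams meets a given cell, then one of the $N$ diagrams does. Taking it as the root, we obtain the norm bound from \eqref{e.penrose}, \eqref{e.trees}, and the subadditivity of $s$. For the identity, expand the product into graphs and group the diagrams by connected components. The estimate just proved shows that the rearranged series converges absolutely.
\end{proof}

\subsection{The Key Lemma}

The next lemma is the exact form of one decimation step. The leading terms in \eqref{e.flow} are the recursion of \cite{H2, V}. The parameter $\omega$ is the new unit of energy, and $C_0 = 10/(1 + \Delta_-)$.

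\begin{lemma}\label{l.key}
If $r_1$ is small enough, there are analytic functions $f_0,\ldots,f_3$ and $e_n$, $n \ge 1$, on $\mathcal D$ with the following properties. For $\xi \in \mathcal D$ and $C_0^{-1} < \omega/|\rho|^2 < C_0$, there is a state $R_\omega \xi = (J',\rho',\Delta',\delta',\nu')$, analytic in $\xi$, such that:

{\rm (a)} $Z_n(\xi,t/\omega) = e^{-t e_n/\omega} Z_{n-1}(R_\omega \xi,t)$ for all $n \ge 1$ and $t \ge 1$.

{\rm (b)} We have $|f_i| \le C|\rho|^{1/2}$, $\|\nu'\| \le C|\rho|^{1/2}$, and
\begin{equation}\label{e.flow}
\begin{aligned}
J' & = \frac{J \rho^2}{\omega(1 + \Delta)} \, e^{f_0}, & \rho' & = \frac{\rho}{1 + \Delta} \, e^{f_1}, \\
\Delta' & = \tfrac12 \delta^2 (1 + \Delta) + f_2, \qquad & \delta' & = \tfrac14 \delta^3 (1 + \Delta)^2 + f_3.
\end{aligned}
\end{equation}

{\rm (c)} If $\xi$ is real, then so are $R_\omega \xi$ and $e_n$. If $\xi$ is isotropic, then so is $R_\omega \xi$.

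{\rm (d)} The map $R_\omega$ uses $\nu^{n,\beta}$ only for $\beta \ge 1/\omega$. It consists of an operation that does not involve $\omega$ and commutes with dilations of time, followed by multiplication of all times by $\omega$.
\end{lemma}

Two further lemmas prepare the proof. Fix $\xi \in \mathcal D$, $n \ge 1$, and $\beta \in [1/\omega,\infty]$. Let $\mu$ be the action of $\xi$ without the bond diagrams of the first sum in \eqref{e.stateham}, with all skeletons projected to $\hat \Gamma_n \times \T_\beta$. We label its diagrams with a \emph{degree}, which is $1$ for the bond diagrams of the second sum in \eqref{e.stateham} and is given by \eqref{e.degree} for the remainder. Degrees are added when unions are formed. Every diagram on $\hat \Gamma_n$ constructed below therefore has at most $d$ edges.

Let $\|\cdot\|^*_\kappa$ be the norm $\|\cdot\|_\kappa$ with the additional weight $(c_0/|\rho|)^d$, where $c_0 \in (0,1)$. Since this weight is multiplicative, Lemma~\ref{l.cluster} holds for the starred norms as well. We have $\|\mu\|_3^* \le C c_0^{1/2}$. In this bound and in the next two proofs $C$ is independent of $c_0$. We first choose $c_0$ small, and then $r_1$ small depending on $c_0$.

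\begin{lemma}\label{l.decimate}
There is an action $\mu_0$ on $\hat \Gamma_n \times \T_\beta$, with insertions only at slow sites, such that $\|\mu_0\|^*_{\kappa_0} \le C c_0^{1/2}$ and all its short diagrams have $d \ge \frac12$. For $\beta < \infty$,
$$
Z_n(\xi,\beta) = e^{-\beta e_0 D} Z(\mu_0),
$$
where $D$ is the number of dimers and the trace in $Z(\mu_0)$ is over the slow spins.
\end{lemma}

\begin{proof}
Sum the omitted bond diagrams into dimer propagators, and compute the trace over each dimer in the basis $|0\rangle,\ldots,|3\rangle$. For given diagrams $X_1,\ldots,X_N$, this trace is a sum over at most four periodic trajectories $\alpha(t) \in \{0,1,2,3\}$, which jump only at insertions. Apart from $e^{-\beta e_0}$, a trajectory has the weight $\exp(-\int g_{\alpha(t)} \, dt)$ times a phase for each time at which there are insertions. Call the components of the closure of $\{\alpha(t) \ne 0\}$ \emph{excited arcs}.

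A \emph{polymer} is a connected component of the union of all skeletons and excited arcs. The weight factorizes over polymers, and any collection of disjoint polymers can occur. We regard a polymer as a diagram by keeping its insertions at slow sites only. Integrating the weights of connected configurations against $\sum_N \frac{1}{N!} \mu^{\otimes N}$ defines an action $\lambda$. On the line we use the same definition, with trajectories that vanish for large $|t|$. Then $e^{\beta e_0 D} Z_n(\xi,\beta)$ is the left-hand side of the identity in Lemma~\ref{l.cluster}, with $\zeta = -1$ for intersecting polymers. We take $\mu_0 = \lambda^c$, and it remains to bound $\|\lambda\|^*_{2\kappa_0}$.

A polymer with $N = 0$ is a dimer that is excited at all times. Such polymers are long and contribute at most $C e^{-2\kappa_0\beta} \le c_0^{1/2}$. All other polymers have $d \ge \frac12$.

Let $N \ge 1$, and let $\ell$ be the total length of the excited arcs. The weight has modulus at most $e^{-4\kappa_0 \ell}$, the size is at most $\ell + \sum s(X_i)$, and there are at most $\prod 4^{s(X_i)}$ choices of trajectories. Let $\dist(X,Y)$ be the least time distance between points of $X$ and $Y$ over a common node, infinite if there is none, and put $u = e^{-\kappa_0 \dist}$. Removing the skeletons from the excited arcs leaves disjoint intervals. By connectedness there is thus a tree on $\{1,\ldots,N\}$ whose distances $\dist(X_i,X_j)$ add up to at most $\ell$. If the polymer meets a cell $U$, then in addition $\dist(U,X_i) \le \ell$ for some $i$. With $\bar \mu = (c_0/|\rho|)^d |\mu|$, these polymers therefore contribute at most
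$$
\sum_{N \ge 1} \frac{N}{N!} \int u(U,X_1) \sum_{\text{trees } \mathcal G} \, \prod_{ij \in \mathcal G} u(X_i,X_j) \prod_{i=1}^N (4 e^{2\kappa_0})^{s(X_i)} \, d\bar\mu^{\otimes N}.
$$
Summing over cells gives $\int u(U,Y) e^{3s(Y)} \, d\bar\mu \le C \|\mu\|_3^*$, and hence $\int u(X,Y) e^{3s(Y)} \, d\bar\mu \le s(X)$. Since $4 e^{2\kappa_0 + 1} \le e^3$, we can apply \eqref{e.trees} with $A = s$. The displayed sum is at most $C\|\mu\|_3^*$, as required.
\end{proof}

\begin{lemma}\label{l.collapse}
Let $\kappa_* = 6^{-9} \kappa_0$. There is an action $\mu_*$ on $\hat \Gamma_n \times \T_\beta$, with insertions only at slow sites, such that $\|\mu_*\|^*_{\kappa_*} \le 1$, and $Z(\mu_*) = Z(\mu_0)$ for $\beta < \infty$. Every short diagram of $\mu_*$ that meets at most two slow sites and has $d < 5$ is instantaneous.
\end{lemma}

\begin{proof}
Call a diagram \emph{movable} if it is short, meets at most two slow sites, and is not instantaneous. Let $X$ be movable, with time projection $I$. Add to its skeleton the arcs $\{y\} \times I$, for the slow sites $y$ that it meets. Then let its insertions slide at constant speeds so that they reach the initial time of $I$ simultaneously, and multiply them out in their original order. The result is a phase times an instantaneous diagram $\bar X$. If $X$ is not movable, let $\bar X = X$.

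Perform these motions for $X_1,\ldots,X_N$ at once. There are no propagators in \eqref{e.Z}, and the trace is cyclic. Hence the trace changes only when two anticommuting insertions from different diagrams pass each other, and then it changes sign. The parity of the number of such passages between $X_i$ and $X_j$ depends only on this pair. Up to the individual phases, we obtain
$$
\Tr \mathcal T(X_1 \cdots X_N) = \prod_{i<j} \big( 1 + \zeta(X_i,X_j) \big) \Tr \mathcal T(\bar X_1 \cdots \bar X_N),
$$
where $\zeta \in \{0,-2\}$ vanishes unless $\bar X_i$ and $\bar X_j$ meet.

Let $\lambda$ be the image of $\mu_0$ under $X \mapsto \bar X$, including the phase, with $X$ retained as a label. We have $s(\bar X) \le 3 s(X)$, and a movable diagram lies over at most three blocks. Therefore $\|\lambda\|^*_{\kappa_0/3} \le C \|\mu_0\|^*_{\kappa_0}$. By Lemma~\ref{l.cluster}, $\mu_1 = \lambda^c$ satisfies $Z(\mu_1) = Z(\mu_0)$ and $\|\mu_1\|^*_{\kappa_0/6} \le C \|\mu_0\|^*_{\kappa_0}$.

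A movable diagram of $\mu_1$ is a union of at least two short diagrams. At least one of them was moved, since otherwise $\varphi = 0$. Thus the least degree of a movable diagram has increased by at least $\frac12$. After nine such steps it is at least $5$, and we take $\mu_* = \mu_9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.key}.]
From now on $c_0$ is fixed. We note three features of the construction of $\mu_*$.
\begin{itemize}
\item A short diagram is built from short diagrams, which lift together to the line. Hence $\mu_*$ satisfies (C1) for $\beta \ge 1/\omega$.
\item The part of $\mu_*$ over a path in $\hat \Gamma_n$ depends only on the part of $\mu$ over that path.
\item The construction respects the symmetries in (C3) and in part (c), since they preserve the dimer Hamiltonian and the commutation signs.
\end{itemize}

\smallskip

\emph{Step 1: The new couplings.} Call a short instantaneous diagram of $\mu_*$ a \emph{site term} if it meets at most one slow site. Call it a \emph{block term} if it has exactly one edge over each bond of some block and no other edges.

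On the line, the site terms represent a sum of $G$-invariant one-spin operators, that is, a scalar. The block terms of a given block represent a $G$-invariant two-spin operator. This is a scalar plus $\frac14 \sum_\alpha K^\alpha \sigma^\alpha \otimes \sigma^\alpha$ with $K^1 = K^2$. By (C2) the coefficients depend only on the type of the block, so we write them as $K_a^\alpha$ and $K_b^\alpha$. Let $e_n$ be the sum of $e_0 D$ and all these scalars.

A block term has $d \ge 2$ over a $b$-block and $d \ge 3$ over an $a$-block. Equality means that it is built from one bond diagram on each bond and nothing else. These bond diagrams must belong to a single polymer and have the same index $\alpha$, because each dimer has to return to $|0\rangle$. Put $(J_a^1,J_a^2,J_a^3) = J\rho \, (1,1,\delta)$. Each bond contributes $-J_a^\alpha/4$, and each dimer contributes $-\int_\R e^{-g_\alpha |t|} \, dt = -2/g_\alpha$. Terms of higher degree are bounded by Lemma~\ref{l.collapse}. Thus
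$$
K_b^\alpha = \frac{(J_a^\alpha)^2}{2 g_\alpha} + O(|\rho|^{5/2}), \qquad K_a^\alpha = \frac{(J_a^\alpha)^3}{(2 g_\alpha)^2} + O(|\rho|^{7/2}).
$$
We set $J' = K_b^1/\omega$, $\rho' = K_a^1/K_b^1$, $\Delta' = K_b^3/K_b^1$, and $\delta' = K_a^3/K_a^1$. In view of \eqref{e.g}, this gives \eqref{e.flow} with $|f_i| \le C|\rho|^{1/2}$.

On the circle, the site and block terms represent the same Hamiltonian, minus the contribution of the diagrams on the line of duration at least $\beta$. The difference is a sum of terms on at most two neighboring slow sites, of total size $O(e^{-\kappa_*\beta})$ per site. We represent each of them by an instantaneous diagram on $\Gamma_{n-1}$ whose skeleton is a full circle over one site, together with one edge if two sites are involved. We call these long diagrams \emph{corrections}.

\smallskip

\emph{Step 2: Coarse-graining.} We transfer every other diagram $X$ of $\mu_*$ to $\Gamma_{n-1}$ without changing its insertions. If $X$ meets no slow site, then it has no insertions and is long. In this case we replace its skeleton by the full circle over the left end of its block.

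Otherwise, remove from the skeleton everything that lies over slow sites, and call the remaining components \emph{pieces}. Each piece lies over one block and contains at least one edge. Let $I$ be its time projection. A piece with exactly one edge is attached to one slow site $y$, and we replace it by $\{y\} \times I$. A piece with two or more edges is called \emph{large}. We replace it by $\{y,y'\} \times I$, where $y,y'$ are the ends of its block, together with one edge over the bond $yy'$ of $\Gamma_{n-1}$. This edge is placed at the time of one of the edges of the piece, and we average over the choices.

The new skeleton is connected and has the same time projection as $X$. Its vertical length is at most $2s(X)$. Let $m$ be the number of large pieces, and $m_a$ the number of those in $a$-blocks. The new skeleton has at most $m \le d/2$ edges, and at most $m_a$ of them lie over $a$-bonds.

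Now add the corrections, multiply all times by $\omega$, and write the resulting measure in the form \eqref{e.degree} with $\rho'$ in place of $\rho$. This defines $\nu'$. Parts (a), (c), and (d) hold by construction.

\smallskip

\emph{Step 3: The bound on $\nu'$.} The new size of a diagram is at most $1 + d/2 + 2\omega s(X)$, and we may assume $6\omega \le \kappa_*/2$. If the new diagram meets a given cell, then $X$ meets one of at most $C/\omega \le C|\rho|^{-2}$ given cells. The normalization in \eqref{e.degree} costs at most $(3/|\rho|)^{m_a + 1/2}$. By Lemma~\ref{l.collapse}, the diagrams with given $d$ and $m_a$ therefore contribute at most
\begin{equation}\label{e.count}
C^{d+1} |\rho|^{d - m_a - 5/2}
\end{equation}
to $\|\nu'\|$. For long diagrams there is an extra factor $e^{-\kappa_*\beta/2}$. Since $\beta \ge 1/\omega$ and $m_a \le d/2$, their total contribution is $O(|\rho|^{1/2})$. The same holds for the corrections.

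For short diagrams we claim that
\begin{equation}\label{e.gain}
d - m_a \ge \max\{3, d/2\}.
\end{equation}
If $d \ge 5$, this follows from $m_a \le \lfloor d/2 \rfloor$. Let $d < 5$, so that $m \le 2$. Since $X$ is not a site term, Lemma~\ref{l.collapse} shows that it meets at least two slow sites. Some piece therefore crosses a block, and it has at least two edges in a $b$-block and at least three in an $a$-block. The total number of edges of $X$ exceeds this minimum, since otherwise $X$ would be a block term, again by Lemma~\ref{l.collapse}. Thus $d \ge 3$, which settles the case $m_a = 0$. If $m_a = 1$, then either $m = 2$ or an $a$-block is crossed, and in both cases $d \ge 4$. If $m_a = 2$, then an $a$-block is crossed and $d \ge 3 + 2$, which was excluded.

This proves \eqref{e.gain}, and summing \eqref{e.count} gives $\|\nu'\| \le C|\rho|^{1/2}$. All series have analytic terms and converge absolutely, with locally uniform bounds that are independent of $n$ and $\beta$. Hence $R_\omega$ is analytic.

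\smallskip

\emph{Step 4: Coherence.} Properties (C1) and (C3) pass from $\mu_*$ to $\nu'$, because coarse-graining preserves time projections and the corrections are long. For (C2), let $W'$ be a path in $\Gamma_{n-1}$ with word $w$ that omits at least two bonds. A diagram on the line is sent to a diagram over $W'$ precisely when its slow sites belong to $W'$ and it has no large piece outside $W'$. Every block begins with $ab$ and ends with $ba$. Such a diagram therefore lies over a path in $\Gamma_n$ with word $ba \, \theta(w) \, ab$, whatever the types of the neighboring blocks. This path omits at least $2 \cdot 3 - 4 = 2$ bonds, so (C2) for $\nu$ implies (C2) for $\nu'$.
\end{proof}

\section{The Renormalization Flow and the Proofs of Theorems~\ref{t.xxz} and~\ref{t.heis}}\label{s.flow}

We now iterate Lemma~\ref{l.key}. We first relate the orbits to the spectrum of $H_n$, which is enough for Theorem~\ref{t.heis}. For Theorem~\ref{t.xxz} we must show that the modulation does not drift. As in the theory of Luttinger liquids \cite{BGPS}, this information is taken from a solvable model, which here is the free Fibonacci chain.

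Given $\rho$ and $\Delta$, define the \emph{orbit} $\xi_k = (1,\rho_k,\Delta_k,\delta_k,\nu_k)$ by
\begin{equation}\label{e.orbit}
\xi_0 = (1,\rho,\Delta,\Delta,0), \qquad \xi_{k+1} = R_{\omega_k} \xi_k, \qquad \omega_k = \frac{\rho_k^2}{1 + \Delta_k} \, e^{f_0(\xi_k)}.
\end{equation}
Put $x_k = \log \rho_k$ and $\Omega_k = \omega_0 \cdots \omega_{k-1}$. We call $\xi_k$ \emph{regular} if
$$
\rho_k \le r_2, \qquad \Delta_- \le \Delta_k \le 1, \qquad |\delta_k| \le 1,
$$
and all earlier states are regular. Here $r_2 < r_1/10$ is a small constant. If $\xi_k$ is regular, then $\xi_{k+1}$ is defined and $\|\nu_{k+1}\| \le \frac12$.

\begin{lemma}\label{l.lip}
Let $\xi_k$ and $\tilde \xi_k$ be regular states of two orbits, and put
$$
\mathsf d_k = |x_k - \tilde x_k| + |\Delta_k - \tilde \Delta_k| + |\delta_k - \tilde \delta_k| + \|\nu_k - \tilde \nu_k\|.
$$
Then, with $\varepsilon = C r_2^{1/2}$,
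$$
\sum_{i=0}^3 |f_i(\xi_k) - f_i(\tilde \xi_k)| + \|\nu_{k+1} - \tilde \nu_{k+1}\| \le \varepsilon \, \mathsf d_k.
$$
\end{lemma}

\begin{proof}
Fix $\omega = \omega_k$. By Lemma~\ref{l.key}(b) and the Cauchy estimates, the $f_i$ and $\nu'$ are Lipschitz with constant $C r_2^{1/2}$ on a ball of radius $c$ about $\xi_k$.

We also need the dependence on $\omega$. For real $\tau$ near $1$, put $\xi_0^\tau = (1/\tau,\rho,\Delta,\Delta,0)$ and $\xi_{k+1}^\tau = R_{\tau\omega_k} \xi_k$. Then $\xi_k^\tau = (1/\tau,\rho_k,\Delta_k,\delta_k,\nu_k^\tau)$ is $\xi_k$ with all times multiplied by $\tau$. Lemma~\ref{l.key}(d) gives $\xi_{k+1}^\tau = R_{\omega_k} \xi_k^\tau$. By induction on $k$, for $|\tau - 1|$ below a small constant,
$$
\|\nu_{k+1}^\tau - \nu_{k+1}\| \le C r_2^{1/2} \left( |\tau - 1| + \|\nu_k^\tau - \nu_k\| \right) \le 2 C r_2^{1/2} |\tau - 1|.
$$
If $\mathsf d_k$ is below a small constant, then $|\omega_k/\tilde\omega_k - 1| \le C \mathsf d_k$. The claim follows by comparing both $\xi_{k+1}$ and $\tilde \xi_{k+1}$ with $R_{\omega_k} \tilde \xi_k$. For larger $\mathsf d_k$ it follows directly from the bounds in Lemma~\ref{l.key}(b).
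\end{proof}

We enlarge $C$ so that also $|f_i(\xi_k)| \le \varepsilon$ and $\|\nu_{k+1}\| \le \varepsilon$ for regular $\xi_k$. The next lemma lets us pass from partition functions to eigenvalues. We set $E_j = \infty$ when a matrix has at most $j$ eigenvalues.

\begin{lemma}\label{l.laplace}
Let $A_i, B_i$ be Hermitian matrices such that $\Tr e^{-B_i}$ is bounded and $\Tr e^{-tA_i} - \Tr e^{-tB_i} \to 0$ for every $t \ge 1$. Then $e^{-E_j(A_i)} - e^{-E_j(B_i)} \to 0$ for every $j$.
\end{lemma}

\begin{proof}
Both $e^{-E_j(A_i)}$ and $e^{-E_j(B_i)}$ are $O(1/(j+1))$, uniformly in $i$. Every subsequence has a further subsequence along which they converge for all $j$, say to $a_j$ and $b_j$. By dominated convergence, $\sum a_j^t = \sum b_j^t$ for $t \ge 2$. Letting $t \to \infty$ gives $a_0 = b_0$, and inductively $a_j = b_j$ for all $j$.
\end{proof}

If $\xi_{k-1}$ is regular and $n \ge k$, Lemma~\ref{l.key}(a) provides real numbers $\mathcal E_{n,k}$ with
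\begin{equation}\label{e.exact}
\Tr e^{-t(H_n - \mathcal E_{n,k})/\Omega_k} = Z_{n-k}(\xi_k,t), \qquad t \ge 1.
\end{equation}
We write $A_n = (H_n - \mathcal E_{n,n})/\Omega_n$.

\begin{prop}\label{p.spec}
{\rm (a)} Suppose that $\xi_{n-1}$ is regular. As $\rho_{n-1} \to 0$ we have, uniformly in $n$ and in the orbit,
$$
E_j(A_n) - E_j(h(\Delta_n)) \to 0 \quad (0 \le j \le 3), \qquad E_4(A_n) \to \infty.
$$
In particular, if $r_2$ is small, then $\frac14 \Omega_n \le \gamma_{n,1} \le \gamma_{n,3} \le 2\Omega_n$.

{\rm (b)} Suppose that the whole orbit is regular. If $\Omega_{k+1} \le T \le \Omega_k$ and $1 \le k \le n-2$, then $c \phi^{-3k} \le \mathcal S_n(T)/L_n \le C \phi^{-3k}$.
\end{prop}

\begin{proof}
(a) The ring $\Gamma_0$ has two sites and one $b$-bond. On $\Gamma_0 \times \T_t$, the action of $\xi_n$ differs from the bond diagrams of $h(\Delta_n)$ by a measure of total variation at most $C t \rho_{n-1}^{1/2}$. By \eqref{e.Z} and \eqref{e.exact},
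$$
\big| \Tr e^{-tA_n} - \Tr e^{-t h(\Delta_n)} \big| \le e^{Ct} \rho_{n-1}^{1/2}.
$$
Apply Lemma~\ref{l.laplace} along any sequence of orbits and indices with $\rho_{n-1} \to 0$. The last assertion follows from \eqref{e.g}, since $-\varepsilon \le \Delta_n \le 1 + \varepsilon$ by \eqref{e.flow}.

(b) Let $0 \le k < n$, $j = n - k$, and $t \in \{1,2\}$. Let $Z_j^0(t)$ be the partition function of $\sum_{b\text{-bonds}} h_e(\Delta_k)$ on $\Gamma_j$. The ratio $Z_j(\xi_k,t)/Z_j^0(t)$ has the form \eqref{e.Z}, with an action of norm $\|\mu\|_3 \le C\rho_k^{1/2}$ and with the trace replaced by the time-ordered Gibbs expectation of this Hamiltonian. The expectation factorizes over nodes, and it has modulus at most one by H\"older's inequality.

Group the diagrams into families that are connected through shared nodes. The ratio becomes a sum, over collections of disjoint sets $V$ of nodes, of products of weights $w(V)$. The estimate \eqref{e.trees}, with $u$ the indicator of sharing a node and $A = s$, gives $\sum_{V \ni y} |w(V)| e^{2|V|} \le C\rho_k^{1/2}$ for every node $y$. Expanding the disjointness condition as in Lemma~\ref{l.cluster}, we obtain
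$$
\big| \log Z_j(\xi_k,t) - \log Z_j^0(t) \big| \le C \rho_k^{1/2} L_j.
$$
In $2 \log Z_j^0(1) - \log Z_j^0(2)$, each slow site contributes $\log 2$, and each dimer contributes a number in $[0,\log 4]$. Put $\psi(\beta) = \log \Tr e^{-\beta H_n}$. By \eqref{e.exact},
$$
c L_{n-k} \le 2\psi(1/\Omega_k) - \psi(2/\Omega_k) \le C L_{n-k}.
$$
Since $\psi$ is convex and $\mathcal S_n(1/\beta) = \psi(\beta) - \beta\psi'(\beta)$, the middle term lies between $\mathcal S_n(\Omega_k/2)$ and $\mathcal S_n(\Omega_k)$. For $T$ as in the statement, monotonicity gives $\mathcal S_n(\Omega_{k+1}) \le \mathcal S_n(T) \le \mathcal S_n(\Omega_{k-1}/2)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.heis}.]
The orbit is isotropic, so $\Delta_k = \delta_k = 1$, and
$$
\rho_{k+1} = \tfrac12 \rho_k \, e^{O(\rho_k^{1/2})}, \qquad \omega_k = \tfrac12 \rho_k^2 \, e^{O(\rho_k^{1/2})}.
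$$
Hence $\rho_k \le (2/3)^k \rho$, and the whole orbit is regular. It follows that $2^k \rho_k$ converges to some $\rho_*$, with relative error $O(\rho^{1/2} (2/3)^{k/2})$. These errors are summable, so
$$
\Omega_n = (A_* + o(1)) \prod_{k=0}^{n-1} \left( \tfrac12 \rho_*^2 \, 4^{-k} \right) = (A_* + o(1)) \, \rho_*^{2n} \, 2^{-n^2}
$$
with $A_* = 1 + O(\rho^{1/2})$. The gap of $h(1)$ is $1$ and $\rho_n \to 0$, so Proposition~\ref{p.spec}(a) gives $\gamma_{n,1}/\Omega_n \to 1$. Finally, $\Omega_{k+1} \le T \le \Omega_k$ implies $k = \sqrt{\log(1/T)/\log 2} + O(1)$. The entropy estimate thus follows from Proposition~\ref{p.spec}(b).
\end{proof}

We turn to $\Delta < 1$. Put $M_k = \max\{|\Delta_k|,|\delta_k|\}$. For regular $\xi_k$, \eqref{e.flow} gives
\begin{equation}\label{e.M}
M_{k+1} \le M_k^2 + C\rho_k^{1/2} \le M_k^2 + \varepsilon, \qquad \Delta_{k+1} \ge -\varepsilon.
\end{equation}
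An orbit that starts with $\Delta = 0$ is called \emph{free}.

\begin{prop}\label{p.free}
There is $r_3 \in (0,r_2/4]$ such that every free orbit with $\rho \le r_3$ is regular and satisfies, for all $k$,
$$
M_k \le C\rho^{1/2}, \qquad \tfrac14 \rho \le \rho_k \le 4\rho, \qquad \rho^C \le \Omega_k \Lambda(\rho)^k \le \rho^{-C}.
$$
\end{prop}

\begin{proof}
Suppose that $\rho_k \in [\rho/4,4\rho]$ for $k < n$. By \eqref{e.M}, $\xi_{n-1}$ is regular and $M_k \le C\rho^{1/2}$ for $k \le n$. We first prove the bound on $\Omega_n$. Let us write $\approx$ for equality up to a factor between $\rho^C$ and $\rho^{-C}$.

By Proposition~\ref{p.spec}(a), $E_0(H_n)$ and $E_3(H_n)$ are simple. The global spin flip commutes with $H_n$, so both eigenvectors lie in the sector $\sum_y \sigma_y^3 = 0$. The gap of this sector therefore lies in $[\gamma_{n,1},\gamma_{n,3}] \subset [\Omega_n/4, 2\Omega_n]$.

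Let $N = L_n/2$, and let $J_1,\ldots,J_{2N} \in \{\rho,1\}$ be the couplings along $\theta^n(ab)$. In this sector $H_n$ describes $N$ free fermions with hopping $J_j/2$ and boundary sign $(-1)^{N-1}$; see \cite{LSM}. After an alternating change of signs, the one-particle energies are $\pm\frac12$ times the singular values of the matrix
$$
(Bf)_i = J_{2i} f_i - J_{2i-1} f_{i-1}, \quad 1 \le i \le N, \qquad f_0 = -f_N.
$$
The gap of the sector is the least singular value, so $\Omega_n \approx \|B^{-1}\|^{-1}$.

For a word $w$ with couplings $J_1, J_2, \ldots$, put $p_j(w) = \prod_{l \le j} J_l^{(-1)^{l-1}}$ and $p(w) = p_{|w|}(w)$. The words $\theta^k(a)$ and $\theta^k(b)$ have odd length, and $p(\theta^k(a)) = \rho \, p(\theta^k(b))$ by induction. For $w = \theta^n(ab)$ we thus have $p_{2N} = \rho$. Since $(Bf)_i = p_{2i-1}(f_i/p_{2i} - f_{i-1}/p_{2i-2})$, we find
$$
(B^{-1})_{il} = u_i v_l \left( \mathbf 1_{l \le i} - \frac{\rho}{1 + \rho} \right), \qquad u_i = p_{2i}, \quad v_l = p_{2l-1}^{-1}.
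$$
In particular $\|B^{-1}\| \le \|u\| \|v\|$. Choose $i_0$ so that each of $\{i \le i_0\}$ and $\{i \ge i_0\}$ carries at least half of $\|u\|^2$. One of the rank-one submatrices indexed by $\{i \ge i_0 \ge l\}$ and $\{i \le i_0 < l\}$ has norm at least $\frac{\rho}{4} \|u\| \|v\|$. Hence
\begin{equation}\label{e.OmegaUV}
\Omega_n^{-2} \approx \|u\|^2 \|v\|^2 \approx \sum_{j=1}^{2N} p_j^2 \cdot \sum_{j=1}^{2N} p_j^{-2}.
\end{equation}

Let $a_k^\pm$ and $b_k^\pm$ be the values of $p(w)^{\mp1} \sum_{j=1}^{|w|} p_j(w)^{\pm2}$ for $w = \theta^k(a)$ and $w = \theta^k(b)$. Splitting the sums according to $\theta^{k+1}(a) = \theta^k(ababa)$ and $\theta^{k+1}(b) = \theta^k(aba)$ gives
$$
a_{k+1}^\pm = (q^2 - 1) a_k^\pm + q \, b_k^\mp, \qquad b_{k+1}^\pm = q \, a_k^\pm + b_k^\mp,
$$
with $q = \rho + \rho^{-1}$. This recursion has nonnegative coefficients. Since $\Lambda = \Lambda(\rho)$ solves $\Lambda^2 = q^2\Lambda + 1$, it has the positive eigenvector $a^\pm = \Lambda - 1$, $b^\pm = q$, with eigenvalue $\Lambda$. Comparing the initial data with this vector yields $a_n^\pm \approx b_n^\pm \approx \Lambda^n$. The right-hand side of \eqref{e.OmegaUV} equals $(a_n^+ + \rho b_n^-)(a_n^- + \rho^{-1} b_n^+)$. The same argument applies to every $k \le n$, so
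\begin{equation}\label{e.nodrift}
\big| \log (\Omega_k \Lambda^k) \big| \le C \log \frac1\rho, \qquad k \le n.
\end{equation}

Suppose now that $\rho_n \notin [\rho/4,4\rho]$. For $k < n$ we have $|x_{k+1} - x_k| \le C\rho^{1/2}$ and
$$
\log(\omega_k \Lambda) = 2\log(\rho_k/\rho) + O(\rho^{1/2}).
$$
During the last $c\rho^{-1/2}$ steps before $n$, the modulation therefore stayed above $2\rho$ or stayed below $\rho/2$. In each of these steps $\log(\Omega_k\Lambda^k)$ moved by at least $1$, always in the same direction. For small $\rho$ this contradicts \eqref{e.nodrift}. The proposition follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.xxz}.]
Fix a small constant $\eta \le \min\{\frac{1}{100}, 1 + \Delta_-\}$. We take $r_2$ so small that $\varepsilon \le \eta^2$, and then take $r_0$ small compared with $r_3$.

\smallskip

\emph{Step 1: Leaving the isotropic point.} If $1 - \Delta > \eta$, put $k_1 = 0$. Otherwise compare $\xi_k$ with the Heisenberg orbit $\tilde \xi_k$ that has the same initial $\rho$, and set
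$$
P_k = 1 - \Delta_k, \qquad Q_k = 1 - \delta_k, \qquad D_k = |x_k - \tilde x_k| + \|\nu_k - \tilde \nu_k\|.
$$
The inequalities
\begin{equation}\label{e.cone1}
0 < \tfrac12 Q_k \le P_k \le Q_k, \qquad D_k \le Q_k
\end{equation}
hold for $k = 0$. If they hold for $k$ and $Q_k \le \eta$, then \eqref{e.flow} and Lemma~\ref{l.lip} give
$$
P_{k+1} = \tfrac12 P_k + 2Q_k + O(\eta Q_k), \quad Q_{k+1} = P_k + 3Q_k + O(\eta Q_k), \quad D_{k+1} \le 2Q_k.
$$
Thus \eqref{e.cone1} and regularity persist, $3Q_k \le Q_{k+1} \le 5Q_k$, and $\frac13 \le \rho_{k+1}/\rho_k \le 5^{-1/3}$. Let $k_1$ be the first index with $Q_{k_1} > \eta$. In both cases we obtain $M_{k_1} \le 1 - \eta/2$, and $\rho_{k_1}$ obeys bounds of the form \eqref{e.rhostar}.

\smallskip

\emph{Step 2: Reaching weak interaction.} By \eqref{e.M}, there is $k_0 \le k_1 + C$ with $M_{k_0} \le \frac{1}{100}$. Between $k_1$ and $k_0$ the modulation changes by a bounded factor. Hence $\xi_{k_0}$ is regular, and $\rho_{k_0}$ also obeys bounds of the form \eqref{e.rhostar}. The inequality $M_k \le \frac{1}{100}$ persists as long as the orbit is regular.

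\smallskip

\emph{Step 3: Convergence to a free orbit.} We use a shooting argument in the spirit of \cite{BS}. For $y \in [x_{k_0} - 3, x_{k_0} + 3]$, let $\tilde \xi_k$ now denote the free orbit with initial modulation $e^y \le r_3$. Put
$$
F_k = x_k - \tilde x_k, \qquad G_k = \mathsf d_k - |F_k|.
$$
For $k \ge k_0$ and regular $\xi_k$, \eqref{e.flow} and Lemma~\ref{l.lip} imply
\begin{equation}\label{e.cone2}
|F_{k+1} - F_k| \le 2G_k + \varepsilon|F_k|, \qquad G_{k+1} \le \tfrac{1}{10} G_k + \varepsilon|F_k|.
\end{equation}
Each of the two disjoint cones $\{F > 10G\}$ and $\{F < -10G\}$ is therefore forward invariant.

We have $G_{k_0} \le \frac{1}{20}$, and $|\tilde x_k - y| \le \log 4$ for all $k$ by Proposition~\ref{p.free}. At the two endpoints of the interval of $y$, the point $(F_{k_0},G_{k_0})$ thus lies in opposite cones. By induction, $x_k$ remains between the two corresponding values of $\tilde x_k$. So $\rho_k \le 4e^3\rho_{k_0} \le r_2$ for $k \ge k_0$, and the whole orbit is regular.

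The values of $y$ for which $(F_k,G_k)$ enters a given cone at some $k \ge k_0$ form a relatively open set, because $\tilde \xi_k$ is continuous in $y$ by Lemma~\ref{l.lip}. These two sets are disjoint and nonempty, so some $y_*$ belongs to neither. For this value we have $|F_k| \le 10G_k$ for all $k \ge k_0$, and \eqref{e.cone2} gives $G_{k+1} \le G_k/5$. Thus $\mathsf d_k \to 0$ exponentially. We put $\rho_* = e^{y_*}$, which satisfies \eqref{e.rhostar}.

\smallskip

\emph{Step 4: Conclusion.} By \eqref{e.orbit} and Lemma~\ref{l.lip}, $|\log(\omega_k/\tilde\omega_k)| \le C\mathsf d_k$. Hence $\Omega_n/\tilde\Omega_n$ converges to some $v > 0$. Together with Proposition~\ref{p.free} this gives
\begin{equation}\label{e.final}
\Omega_n \asymp \Lambda(\rho_*)^{-n} \asymp L_n^{-z}.
\end{equation}
Parts (a) and (c) now follow from Proposition~\ref{p.spec}.

For fixed $t$, the difference of the actions of $\xi_n$ and $\tilde \xi_n$ on $\Gamma_0 \times \T_t$ tends to zero in total variation. By \eqref{e.exact} and Lemma~\ref{l.laplace}, $e^{-E_j(A_n)} - e^{-E_j(\tilde A_n)} \to 0$ for every $j$. The terms with $j = 0$ are bounded away from zero by Proposition~\ref{p.spec}(a). Dividing by them, we obtain
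$$
e^{-\gamma_{n,j}(\rho,\Delta)/\Omega_n} - e^{-\gamma_{n,j}(\rho_*,0)/\tilde\Omega_n} \to 0.
$$
In view of \eqref{e.final} and $\Omega_n/\tilde\Omega_n \to v$, this proves part (b).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t.heis} applies to any real isotropic initial state with $\|\nu\| \le \frac12$. For example, the theorem remains true after adding a next-nearest-neighbor term $K \sum_{y,\alpha} \sigma_y^\alpha \sigma_{y+2}^\alpha$ of either sign with $|K| \le c\rho^{5/2}$. Only $A_*$ and $\rho_*$ change, and the factor $2^{-n^2}$ is universal in this sense.
\end{remark}

\end{document}
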